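# Cauchy laws for Arnol'd flows and circle rotations with a fixed initial point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cauchy limit theorems for ergodic integrals of random Arnol'd flows on the two-torus without averaging over the initial point. The flows may have any number of saddles, and the observable need only be Lipschitz. The normalization is $(\log t)^2$, or $\log t$ when the observable equals its mean at the saddles. We also answer a question of Kesten: his Cauchy law for rotations holds for every fixed starting point, with an explicit scale depending on that point.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$, $\|x\|=\operatorname{dist}(x,\mathbb Z)$ and $S_N\varphi(x)=\sum_{n=0}^{N-1}\varphi(x+n\alpha)$. Throughout, $t\to\infty$, $L=\log t$, and $\mathfrak C$ is a standard Cauchy variable.

**Previous results.** Kesten [K] proved that $S_N\varphi(x)/\log N$ has a Cauchy limit when $(\alpha,x)$ is uniform on $\mathbb T^2$ and $\varphi$ is the sawtooth or a centred indicator of an interval. Borda [B] evaluated the two scales as $1/(4\pi)$ and $1/(3\pi)$. He records that Kesten asked about a fixed starting point $x$, and lists this question as open. Dolgopyat and Fayad [DF] treated boxes in higher dimension, again with random $x$. Dolgopyat and Sarig [DS] treated the sawtooth with $x=0$, but with both $\alpha$ and $N$ random.

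For typical Arnol'd flows, Frączek and Ulcigrai [FU] showed that deviations are subpolynomial. The strongest distributional statement I know is the main theorem of Lorenzo-Laguno [LL]. It concerns a random flow with one saddle $\mathsf p_1$, a rotation number with a density, a uniformly distributed initial point, and $f\in C^{2+\epsilon}$. It asserts that the centred integral, divided by $L^2$, converges in law to $c_1(f(\mathsf p_1)-\bar f)\mathfrak C/(4\pi)$, where $c_1$ is the passage constant of the saddle.

**What is new.**

1. The initial point may be fixed. It may also depend on the flow with Hölder exponent above $1/2$, and this threshold cannot be lowered.
2. Any number of saddles is allowed, with no independence assumption on their positions. The observable is only Lipschitz.
3. If $f=\bar f$ at the saddles, where [LL] gives the limit $0$, we obtain a Cauchy law at scale $L$.
4. Kesten's question is answered for every starting point and every interval.

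We also correct [LL] in two respects. First, the constant $1/(4\pi)$ should be $1/(8\pi)$. Second, convergence along all times requires some regularity of the mean return time. Smooth families have this regularity. Under the hypotheses of [LL] alone, we show that convergence can fail, but always holds along a set of times of density one.

The passage from resonant harmonics to a Poisson process and then to a Cauchy law follows [DF, DS], and the reduction of flows to rotations follows [LL]. The new ingredients replace averaging in $x$. They are a real-space bound for the nonresonant harmonics, an orthogonality argument in $\alpha$ alone, and a local equidistribution lemma for Farey fractions.

## 2. Results

### 2.1. The hypothesis and the scale

**Definition.** A random triple $(\alpha,\mathbf z,v)\in[0,1]\times\mathbb T^d\times(0,\infty)$ is *tame* if there is a random element $\tau$ of a standard Borel space such that, conditionally on almost every value of $\tau$:

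- $\alpha$ has a density;
- $\mathbf z=\mathbf z_\tau(\alpha)\bmod 1$, where $\mathbf z_\tau:[0,1]\to\mathbb R^d$ is Hölder with exponent greater than $1/2$;
- $v=v_\tau(\alpha)$, where $v_\tau:[0,1]\to(0,\infty)$ is Lipschitz.

For example, $\alpha$ may have any density while $\mathbf z$ and $v$ are constant. Tameness is preserved by conditioning on an event of positive probability.

Let $\alpha$ be irrational, put $\Gamma_\alpha=\mathbb Z+\alpha\mathbb Z$, and let $\mu$ be the Möbius function. Define
$$\mathfrak m_\alpha(z)=\sum_{n\ge1:\ nz\in\Gamma_\alpha}\frac{\mu(n)}{n^2}.$$
Let $\nu=\nu_{\alpha,\mathbf z}$ be the probability measure on $\mathbb T^d$ with
$$\int e(\mathbf m\cdot\mathbf x)\,d\nu(\mathbf x)=\frac{\pi^2}{6}\,\mathfrak m_\alpha(\mathbf m\cdot\mathbf z),\qquad \mathbf m\in\mathbb Z^d.\tag{2.1}$$

To construct $\nu$, write $z_i=(k_i+k_i'\alpha)/D+\sum_l k_{il}\omega_l$. Here $D$ and the $k$'s are integers, and $1,\alpha,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$. Take $(q,p)$ uniform among the pairs modulo $D$ with $\gcd(q,p,D)=1$, and independent uniform $U_l\in\mathbb T$. Then $\nu$ is the law of $\big((k_iq+k_i'p)/D+\sum_lk_{il}U_l\big)_i$. Formula (2.1) follows by Möbius inversion of the gcd condition.

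Put $B(x)=\sum_{r\ne0}e(rx)/(4\pi^2r^2)=\frac18(2\{x\}-1)^2-\frac1{24}$. For $\mathbf a\in\mathbb R^d$ define
$$\gamma(\mathbf a)=\frac6\pi\int_{\mathbb T^d}\int_{\mathbb T}\Big|\sum_i a_i\big(B(x_i+y)-B(x_i)\big)\Big|\,dy\,d\nu_{\alpha,\mathbf z}(\mathbf x).$$

We have $\int|B(y)-B(x)|\,dy=(4s^3-3s^2+1)/24$ with $s=|2\{x\}-1|$. Hence, for $d=1$,
$$\gamma(a)=\begin{cases}|a|/(4\pi),& z\notin\mathbb Q+\alpha\mathbb Q,\\ |a|/(2\pi),& z\in\Gamma_\alpha,\\ |a|/(3\pi),& z\in\frac12+\Gamma_\alpha.\end{cases}\tag{2.2}$$
In these three cases $\nu$ is Lebesgue measure, $\delta_0$, and $\frac13\delta_0+\frac23\delta_{1/2}$, respectively.

**Nondegeneracy.** We have $\gamma(\mathbf a)=0$ exactly when the $a_i$ sum to zero over each class of the $z_i$ modulo $\Gamma_\alpha$. Indeed, Fourier expansion in $y$ shows that $\gamma(\mathbf a)=0$ if and only if $\sum_i a_ie(rx_i)=0$ $\nu$-a.e. for every $r\ge1$. By (2.1),
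$$\sum_{r\ge1}\frac1{r^2}\int\Big|\sum_ia_ie(rx_i)\Big|^2d\nu=\frac{\pi^2}6\sum_{i,k:\ z_i-z_k\in\Gamma_\alpha}a_ia_k,$$
and the last sum is the sum of the squares of the class sums.

For a random $\gamma\ge0$, we say that $Z_t\to\gamma\mathfrak C$ *stably* if
$$\mathbb E[\Psi e^{isZ_t}]\to\mathbb E[\Psi e^{-|s|\gamma}]$$
for all real $s$ and all integrable $\Psi$. This implies convergence in law to $\gamma\mathfrak C$, with $\mathfrak C$ independent of $\gamma$.

### 2.2. Flows

Fix a smooth area form $\omega$ on $\mathbb T^2$. A smooth closed form $\lambda$ defines a vector field $W$ by $\iota_W\omega=\lambda$, with flow $\phi_t$. We call it an *Arnol'd flow with $d$ islands* if the following hold.

- There are nondegenerate saddles $\mathsf p_1,\dots,\mathsf p_d$ with homoclinic loops bounding disjoint closed discs, the islands. There are no zeros outside the islands.
- A closed transversal $\Sigma$ outside the islands meets the two other separatrices of each $\mathsf p_i$.
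- Every half-orbit outside the islands meets $\Sigma$ or converges to some $\mathsf p_i$.

This is the typical picture described by Arnol'd [A]. We use its standard special flow representation [A, R]. Let $\mathcal M$ be the complement of the islands. The normalized integral of $\lambda$ identifies $\Sigma$ with $\mathbb T$. The return map is the rotation by a number $\alpha$, which modulo $1$ is the ratio of the periods of $\lambda$ in a suitable homology basis. The mean return time is $1/v$, where $v=|\int_\Sigma\lambda|/\omega(\mathcal M)$.

Let $\zeta_i\in\mathbb T$ be the last point of $\Sigma$ on the incoming separatrix of $\mathsf p_i$. Set $\epsilon_i=1$ if orbits starting just to the right of $\zeta_i$ go round the island, and $\epsilon_i=-1$ otherwise. Let $c_i=(-\det DW(\mathsf p_i))^{-1/2}$.

A point $\mathsf p\in\mathcal M$ is *admissible* if its forward orbit does not converge to a saddle. Let $x_0$ be its first visit to $\Sigma$, and put $z_i=x_0-\zeta_i$. For Lipschitz $f$ with mean $\bar f$ over $\mathcal M$, put
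$$I(t)=\int_0^t\big(f(\phi_s\mathsf p)-\bar f\big)\,ds,\qquad a_i=\epsilon_ic_i\big(f(\mathsf p_i)-\bar f\big).$$
If $a_i=0$, let $b_i$ be $\epsilon_i$ times the convergent time integral of $f-\bar f$ along the $i$-th loop.

**Theorem A.** Let the flow, the admissible point $\mathsf p$ and the Lipschitz function $f$ be random, with all the above quantities measurable.

(a) If $(\alpha,\mathbf z,v)$ is tame, then $I(t)/L^2\to\frac12\gamma(\mathbf a)\mathfrak C$ stably.

(b) If in addition $\mathbf a=0$ almost surely, then $I(t)/L\to\gamma(\mathbf b)\mathfrak C$ stably.

(c) If only $(\alpha,\mathbf z,1)$ is assumed tame, the limits in (a) and (b) hold in law along a set of times of density one.

If no orbit connects two distinct $\mathsf p_i$, then the $z_i$ are distinct modulo $\Gamma_\alpha$. In that case $\gamma$ vanishes only at the zero vector.

**Proposition 2.1.** (i) Let $\lambda_s$ be a smooth family, where $s$ has a density on an open subset of $\mathbb R^k$. Suppose that, almost surely, $\lambda_s$ gives an Arnol'd flow with $d$ islands and its period ratio has nonzero differential in $s$. Let $\mathsf p(s)$ be almost surely admissible and locally Hölder with exponent greater than $1/2$. Then $(\alpha,\mathbf z,v)$ is tame for a suitable choice of sections.

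(ii) Suppose $d=1$, $\alpha$ has a density, and $\mathsf p$ is uniform on $\mathcal M$ given the flow. Then $(\alpha,z,1)$ is tame and $\frac12\gamma(a)=|a|/(8\pi)$ almost surely.

Part (i) includes a **fixed initial point**. It also includes a uniform one, by treating $\mathsf p$ as two more parameters. Part (ii) is the setting of [LL].

The constant in [LL] comes from using the intensity $12/\pi^2$ for the resonances. The intensity is $6/\pi^2$: the expected number of reduced $p/q$ with $q\le t$ and $Lq|q\alpha-p|\le U$ tends to $(6/\pi^2)\,2U$. As a check, the first value in (2.2) agrees with Borda's sawtooth constant.

**Proposition 2.2 (sharpness).** Let $W_\alpha$, $\alpha\in J$, be a smooth family of one-island flows with a common section, parametrized by the rotation number. Let $\alpha$ be uniform on the compact interval $J\subset(0,1)$, and let $f$ be smooth with $a\ne0$ on $J$.

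(i) For every $0<\theta<1/2$ there is a $\theta$-Hölder, almost surely admissible curve $\mathsf p(\alpha)$ for which $I(t)/L^2$ has no limit law.

(ii) There is a continuous $c:J\to(1,2)$ such that, for the flows of $c(\alpha)W_\alpha$ with uniform initial point, $I(t)/L^2\to0$ in probability along a sequence of times.

The family in (ii) satisfies the hypotheses of [LL], so its main theorem needs an additional assumption. The proof there applies a fixed-$N$ limit theorem with $N=\lfloor tv\rfloor$, which depends on the flow.

### 2.3. Rotations

Define the odd functions
$$\sigma(x)=\sum_{k\ge1}\frac{\sin2\pi kx}{\pi k},\qquad h(x)=\sum_{k\ge1}\frac{\log k\,\sin2\pi kx}{\pi k}.$$
On $(0,1)$ we have $\sigma(x)=\frac12-x$. Kummer's Fourier series for the log-gamma function shows that $h(x)-\frac12\log\frac{1-x}{x}$ extends smoothly to $[0,1]$.

**Theorem B.** Let $(\alpha,\mathbf z,v)$ be tame and let $\mathbf a$ be any random vector. Let $N_t$ be random positive integers with $\mathbb P(|N_t-tv|\le L^3)\to1$. Then, stably,
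$$\frac1L\sum_ia_iS_{N_t}\sigma(z_i)\to\gamma(\mathbf a)\mathfrak C,\qquad \frac1{L^2}\sum_ia_iS_{N_t}h(z_i)\to\tfrac12\gamma(\mathbf a)\mathfrak C.$$

**Corollary C (Kesten's question).** Let $\alpha$ have any density. For every $x\in\mathbb T$ and every $b\in(0,1)$, both
$$\frac1{\log N}\sum_{n=1}^N\Big(\{x+n\alpha\}-\frac12\Big)\quad\text{and}\quad\frac1{\log N}\sum_{n=1}^N\big(\mathbf 1_{[0,b]}(\{x+n\alpha\})-b\big)$$
converge to nondegenerate centred Cauchy laws. The first scale is $1/(4\pi)$ for every irrational $x$, $1/(2\pi)$ for $x=0$, and $1/(3\pi)$ for $x=1/2$.

*Proof.* Away from the endpoints, $\mathbf 1_{[0,b]}(x)-b=\sigma(x)-\sigma(x-b)$. Apply Theorem B with $v=1$ and constant $\mathbf z$. By (2.1), $\nu_{\alpha,\mathbf z}$ is the same for all $\alpha$ outside a countable set. Now use (2.2) and the nondegeneracy criterion. ∎

## 3. Three arithmetic lemmas

Until the last paragraph of Section 5 we work in the *basic model*. Here $\alpha$ is uniform on $[0,1]$, the functions $z=z(\alpha)$ and $\mathbf z=\mathbf z(\alpha)$ are $\theta$-Hölder with $\frac12<\theta<1$, and $v=v(\alpha)$ is positive and Lipschitz. Constants may depend on these functions.

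The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ denote bounds in probability as $t\to\infty$. Such bounds, and almost sure statements, pass to tame triples by conditioning on $\tau$, absolute continuity and dominated convergence.

The letter $\rho=p/q$ denotes a reduced fraction in $[0,1]$, and
$$\xi_\rho=q^2(\alpha-\rho).$$
For $Q$ a power of two, $q\sim Q$ means $Q\le q<2Q$. A sum over $q\sim Q$ runs over all fractions in this *block*. These fractions are $(2Q)^{-2}$-separated.

**Lemma 3.1.** Suppose $r\le2$ or $\delta_1=\dots=\delta_r$. The expected number of tuples of distinct fractions $\rho_1,\dots,\rho_r$ with $q_i\sim Q_i$ and $|\xi_{\rho_i}|\le\delta_i$ is at most $C^r\delta_1\cdots\delta_r$.

*Proof.* Order the indices so that $Q_1\le\dots\le Q_r$. The sequence $\varepsilon_i=\delta_i/Q_i^2$ is then monotone, and we need $|\alpha-\rho_i|\le\varepsilon_i$. There are $O(Q_1^2)$ choices of $\rho_1$.

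The fractions with denominator below $2Q_{i+1}$, including $\rho_i$, are $(2Q_{i+1})^{-2}$-separated. Given $\rho_i$, there are therefore $O(Q_{i+1}^2\max(\varepsilon_i,\varepsilon_{i+1}))$ choices of $\rho_{i+1}\ne\rho_i$. Each tuple has probability at most $2\min_i\varepsilon_i$. Multiply these bounds. ∎

Consequently, for fixed $K$ and any set $\mathcal Q'$ of $O(L)$ blocks,
$$\sum_{Q\in\mathcal Q'}\sum_{q\sim Q}\frac{\mathbf 1[|\xi_\rho|\le K]}{|\xi_\rho|}=O_{\mathbb P}(|\mathcal Q'|\log L).\tag{3.1}$$
Indeed, with probability $1-O(1/L)$ no term has $|\xi_\rho|\le L^{-2}$. The remaining terms have expectation $O(\log L)$ per block.

For real $Q,R\ge1$ and real $u$, put
$$D_z(Q,R,u)=\sum_{n\in\mathbb Z:\ z+n\alpha\notin\mathbb Z}\Big(1+\frac{|n-u|}R\Big)^{-2}\big(1+Q\|z+n\alpha\|\big)^{-2}.$$

**Lemma 3.2.** (a) As $Q,t\to\infty$, uniformly in $R$,
$$\mathbb ED_z(Q,R,0)+\mathbb ED_z(Q,R,tv)\le CR/Q+o(1).$$

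(b) Almost surely there is $c>0$ such that, for all $T\ge2$, the distinct points among $0$ and $z+n\alpha$, $0\le n\le T$, are $c/(T\log^2T)$-separated in $\mathbb T$.

*Proof.* Write $1/(1-\theta)=2+\kappa$, so that $\kappa>0$. Let $n\ne0$ and $\delta\le\frac12$. If $\alpha$ and $\alpha'$ both satisfy $|z(\alpha)+n\alpha-m|\le\delta$, then
$$|n||\alpha-\alpha'|\le2\delta+C|\alpha-\alpha'|^\theta.$$
Hence $|\alpha-\alpha'|\ll\delta/|n|+|n|^{-2-\kappa}$. On an interval $J$ only $O(1+|n||J|)$ integers $m$ occur, so
$$\big|\{\alpha\in J:\|z+n\alpha\|\le\delta\}\big|\ll\big(|J|+|n|^{-1}\big)\big(\delta+|n|^{-1-\kappa}\big).$$
Part (b) follows by Borel–Cantelli, applied to $z$ and to the zero function. Integrating in $\delta$ gives
$$\int_J\big(1+Q\|z+n\alpha\|\big)^{-2}d\alpha\ll\big(|J|+|n|^{-1}\big)\big(Q^{-1}+|n|^{-1-\kappa}\big).\tag{3.2}$$

In $\mathbb ED_z(Q,R,0)$, the terms with $|n|>n_0$ thus contribute $O(R/Q+n_0^{-\kappa})$. Each remaining term tends to zero by dominated convergence, because exact hits are excluded. Let $n_0\to\infty$.

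In $D_z(Q,R,tv)$, the terms with $|n|\le\frac t2\min v$ have $|n-tv|\ge|n|$, so they total at most $D_z(Q,R,0)$. For the others, split $[0,1]$ into $\lceil t\rceil$ equal intervals $J$. On each, $tv$ is constant up to $O(1)$, and (3.2) bounds the contribution by $O(|J|(R/Q+t^{-\kappa}))$. ∎

For an integer $\Lambda$, partition $[0,1]$ into $\Lambda$ equal intervals. Let $J(\alpha)$ be the one containing $\alpha$, and let $\mathbb E_\Lambda$ be the corresponding conditional expectation. The next lemma is an elementary relative of the equidistribution of nonlinear horocycle sections in [EM].

**Lemma 3.3.** If $\Lambda\to\infty$ and $Q^2/\Lambda\to\infty$, then
$$V(\alpha):=\Lambda\sum_{q\sim Q,\ \rho\in J(\alpha)}\frac{e(qz(\rho))}{q^2}\ \longrightarrow\ \mathfrak m_\alpha(z(\alpha))\log2\qquad\text{in }L^2[0,1].$$

*Proof.* By separation $V$ is bounded, so it suffices to prove convergence in $L^1$. Fix $M\ge1$ and a smooth $\eta\ge0$ supported in $[-1,1]$ with integral $1$. For $g$ supported in $[1,2]$, put
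$$H_g(\alpha)=\frac1M\sum_{\gcd(p,q)=1}g(q/Q)\,\eta\big(Q(q\alpha-p)/M\big)\,e(qz(\alpha)).$$

Take first $g_0(x)=x^{-1}\mathbf 1_{[1,2)}(x)$. The term $p/q$ is supported within $M/Q^2$ of $\rho$, and its integral is $q^{-2}(e(qz(\rho))+O_M(Q^{1-2\theta}))$. Each interval of the partition contains $O(Q^2/\Lambda)$ fractions of the block, and its endpoints cut $O(M)$ supports. Therefore $\|V-\mathbb E_\Lambda H_{g_0}\|_\infty\to0$.

For smooth $g$, integrating termwise gives
$$\|H_g-H_{g_0}\|_1\le Q^{-1}\sum_q|g-g_0|(q/Q)\to\|g-g_0\|_1.$$

Möbius inversion gives $H_g=\sum_{n\ge1}\mu(n)H^{(n)}$, where $H^{(n)}$ is the same sum taken over all $(p,q)\in n\mathbb Z^2$. Termwise integration gives $\|H^{(n)}\|_1\le2\|g\|_\infty/n^2$. Poisson summation, first in $p$ and then in $q$, gives
$$H^{(n)}=\frac1{n^2}\sum_{k,m\in\mathbb Z}\hat\eta\Big(\frac{kM}{nQ}\Big)\,\hat g\Big(\frac Qn(m-nz-k\alpha)\Big).$$

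Fix $n$. For irrational $\alpha$, at most one $k$ has $nz+k\alpha\in\mathbb Z$. If it exists, its contribution tends boundedly to $n^{-2}\int g$. The other terms total $O_g(D_{nz}(Q/n,nQ/M,0))$, whose expectation is $O_{g,n}(1/M)+o(1)$ by Lemma 3.2. Hence
$$\limsup_{Q\to\infty}\Big\|H_g-\mathfrak m_\alpha(z)\int g\Big\|_1\le\sum_n\min\big(C_gn^{-2},\,C_{g,n}/M\big).$$

The operators $\mathbb E_\Lambda$ are contractions on $L^1$ and converge strongly to the identity. Let $M\to\infty$, and then let $g\to g_0$ in $L^1$. Since $\int g_0=\log2$, the lemma follows. ∎

## 4. Dyadic decomposition and a priori bounds

We also need $\ell(x)=-\log|2\sin\pi x|$. Statements about $\ell$ are made on the event that $z+n\alpha\notin\mathbb Z$ for all $n\ge0$. The functions $\varphi=\sigma,h,\ell$ have mean zero and
$$\hat\varphi(k)=\frac{A(k)}{2\pi ik},\qquad A(k)=1,\quad \log|k|,\quad i\pi\operatorname{sgn}k,$$
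respectively. Put $j=1$ for $h$ and $j=0$ otherwise.

Fix a smooth even $\chi$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Let $\beta(x)=\chi(x)-\chi(2x)$. For $P=1,2,4,\dots$ put
$$\varphi_P(x)=\sum_k\beta(k/P)\hat\varphi(k)e(kx).$$
The partial sums of $\sum_P\varphi_P$ are convolutions of $\varphi$ with a rapidly decaying approximate identity. So $\varphi=\sum_P\varphi_P$ off $\mathbb Z$. For $\sigma$ and $h$ this also holds at $0$, where all terms vanish. Poisson summation gives
$$|\varphi_P(x)|\ll(\log2P)^j(1+P\|x\|)^{-2}.\tag{4.1}$$

For $R\ge4$, the weights $R^{-1}\hat\chi(n/R)$, $n\in\mathbb Z$, sum to $1$. We use them to average the Birkhoff sum over shifts along the orbit. By Poisson summation,
$$\begin{aligned}M_{P,R}&:=\sum_n\frac{\hat\chi(n/R)}RS_N\varphi_P(x+n\alpha)\\&=\sum_{k,m}\beta(k/P)\hat\varphi(k)\,\chi(R(k\alpha-m))\,e(kx)\,\frac{e(N(k\alpha-m))-1}{e(k\alpha-m)-1}.\end{aligned}\tag{4.2}$$
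A shift by $n$ changes only the terms whose indices are within $|n|$ of $0$ or $N$. Since $\hat\chi$ decays rapidly,
$$|S_N\varphi_P(x)-M_{P,R}|\ll\sum_n\Big[\Big(1+\frac{|n|}R\Big)^{-2}+\Big(1+\frac{|n-N|}R\Big)^{-2}\Big]|\varphi_P(x+n\alpha)|.\tag{4.3}$$

**Lemma 4.1.** (a) For any set $\mathcal P'$ of powers of two not exceeding $t^3$,
$$\sum_{P\in\mathcal P'}\sup_{x,N}|S_N\varphi_P(x)|=O_{\mathbb P}(|\mathcal P'|L^j\log L).$$

(b) Almost surely, $|S_N\varphi_P(z)|\le C(\alpha)(\log2P)^j\,T\log^2T/P$ for all $P$, all $T\ge2$ and all $N\le T$.

(c) $\max_{N\le t^2}|S_N\varphi(z)|=O_{\mathbb P}(L^{j+1}\log L)$.

*Proof.* For $P<4$ the supremum in (a) is finite for every irrational $\alpha$. For $P\ge4$, take $R=P$ and put
$$G_P=1+\sum_{1\le k\le2P}\frac{\mathbf 1[P\|k\alpha\|\le2]}{P\|k\alpha\|}.$$
Then $|M_{P,P}|\ll L^jG_P$. Among any $P$ consecutive orbit points, at most $G_P$ lie in a given arc of length $1/P$. By (4.1), the right side of (4.3) is therefore also $O(L^jG_P)$.

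Outside an event of probability $O(L^{-2})$, all $k\le2P$ have $P\|k\alpha\|\ge L^{-2}$. The integral of $G_P$ outside that event is $O(\log L)$. There are $O(L)$ values of $P$, so (a) follows.

Part (b) follows from (4.1) and Lemma 3.2(b). For (c), use (a) for $P\le t^3$ and (b) for $P>t^3$. ∎

**Lemma 4.2.** Let $g$ be a random absolutely continuous function on $\mathbb T$, with mean zero and $g'\in L^{3/2}$. Its dependence on $\alpha$ is arbitrary. Then $\max_{N\le t^2}\|S_Ng\|_\infty=o_{\mathbb P}(L)$.

*Proof.* Let $d_k=k^{-1}\min(t^2,\|k\alpha\|^{-1})$ for $k\ge1$. Then $\sum_{k>t^6}d_k^{3/2}=O(1)$. Outside an event of probability $O(\delta)$, all $k\le t^6$ have $k\|k\alpha\|\ge\delta/L$. The integral of $\sum_{k\le t^6}d_k^{3/2}$ outside that event is $O(\delta^{-1/2}L^{3/2})$. Thus $\|(d_k)\|_{3/2}=O_{\mathbb P}(L)$.

By the Hausdorff–Young inequality, $\sum_k|\widehat{g'}(k)|^3<\infty$. Hölder's inequality gives
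$$\|S_Ng\|_\infty\le C(\alpha,g,k_0)+C\,\|(d_k)\|_{3/2}\Big(\sum_{|k|>k_0}|\widehat{g'}(k)|^3\Big)^{1/3}.$$
Divide by $L$, let $t\to\infty$, and then let $k_0\to\infty$. ∎

## 5. Proof of Theorem B

Let $\varphi$ be $\sigma$ or $h$. All error bounds below hold simultaneously for all integers $N$ with $|N-tv|\le L^3$. Let $\mathcal P$ and $\mathcal Q$ be the sets of powers of two in $[e^{\sqrt L},te^{-\sqrt L}]$ and $[e^{2\sqrt L},te^{-2\sqrt L}]$, respectively. Put
$$u_\rho=\frac{\log q}L,\qquad x_\rho=qz(\rho),\qquad y_\rho=tv(\alpha)(q\alpha-p).$$
Note that $x_\rho$ does not depend on $\alpha$.

Fix $K,U\ge1$. Implied constants may depend on $K$ and $U$, but constants written $C$ do not.

### Step 1. Reduction to a sum over fractions

There are $O(\sqrt L)$ values $P\le tL^3$ outside $\mathcal P$. Apply Lemma 4.1(a) to them, and Lemma 4.1(b) to $P>tL^3$. Together these scales contribute $o_{\mathbb P}(L^{j+1})$ to $S_N\varphi(z)$.

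For $P\in\mathcal P$, take $R=P/K$, which exceeds $L^3$ for large $t$. Since $\varphi_P(0)=0$, (4.1) and (4.3) give
$$|S_N\varphi_P(z)-M_{P,R}|\le CL^j\big(D_z(P,R,0)+D_z(P,R,tv)\big).$$
By Lemma 3.2, the sum of the right sides has expectation at most $L^{j+1}(C/K+o(1))$.

In (4.2), write $(k,m)=r(q,p)$ with $r\ne0$ and $\rho=p/q$ reduced. A nonzero term has $\rho\in[0,1]$, $q\le t$ and
$$r^2|\xi_\rho|=|k||k\alpha-m|\le4K.$$
Summed over $r$ and $P$, the terms belonging to $\rho$ have total size $O(L^j/|\xi_\rho|)$.

Replace the denominator $e(k\alpha-m)-1$ by $2\pi i(k\alpha-m)$, replace $N$ by $tv(\alpha)$, and replace $z(\alpha)$ by $z(\rho)$. Relative to the size bound above, the errors are $O(1/P)$, $O(L^3/P)$ and $O(P^{1-2\theta})$. All are $O(e^{-c\sqrt L})$ for some $c>0$, so their total is negligible by (3.1). Again by (3.1), we may delete the $O(\sqrt L)$ blocks outside $\mathcal Q$.

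We obtain
$$\Big|\frac{S_N\varphi(z)}{L^{j+1}}-\sum_{Q\in\mathcal Q}\sum_{q\sim Q}T_\rho\Big|\le\mathcal E_K+o_{\mathbb P}(1),\qquad \mathbb E\,\mathcal E_K\le \frac CK+o(1),\tag{5.1}$$
where
$$T_\rho=-\frac1{L\xi_\rho}\sum_{r\ne0}\frac{A(rq)}{L^j}\,\frac{c_{r,q}(\xi_\rho)}{4\pi^2r^2}\,e(rx_\rho)\big(e(ry_\rho)-1\big),$$
$$c_{r,q}(\xi)=\sum_{P\in\mathcal P}\beta\Big(\frac{rq}P\Big)\chi\Big(\frac{Pr\xi}{Kq}\Big).$$
The function $c_{r,q}$ is even, nonincreasing in $|\xi|$, takes values in $[0,1]$, and vanishes for $|\xi|>4K$. Unless it vanishes identically, $|A(rq)|\le L^j$.

### Step 2. Packets

A *packet* is a function of $\alpha$ of the form
$$F=\sum_{q\sim Q}g_\rho(\xi_\rho)\,e(ly_\rho),\qquad Q\in\mathcal Q,\ l\in\mathbb Z,$$
where each $g_\rho$ is supported in $[-4K,4K]$ and has total variation $O(1)$. Its *frequency* is $\Omega=Q^2$ if $l=0$, and $\Omega=|l|tQ$ otherwise. Put
$$\Lambda=\lceil\Omega e^{-\sqrt L/2}\rceil,\qquad F^\circ=\mathbb E_\Lambda F.$$
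The estimates in this step are uniform in $Q$ and $l$. We write $\operatorname{Var}$ for total variation.

The windows $|\xi_\rho|\le4K$ of one block have bounded overlap. Since $v$ is Lipschitz, almost everywhere on the window of $\rho$,
$$\frac{dy_\rho}{d\alpha}=tq\,v(\rho)\big(1+O(Q^{-2})\big).\tag{5.2}$$
Hence $\|F\|_\infty\ll1$ and $\operatorname{Var}F\ll\Omega$. Since $\|G-\mathbb E_\Lambda G\|_1\le\operatorname{Var}G/\Lambda$, we get
$$\operatorname{Var}G\ll\Omega e^{-\sqrt L}\quad\Longrightarrow\quad|\mathbb E[G(F-F^\circ)]|\ll e^{-\sqrt L/2}.\tag{5.3}$$

We also claim that
$$\|F^\circ\|_\infty\ll e^{-\sqrt L/2}\quad\text{if }l\ne0\text{, or if every }g_\rho\text{ is odd.}\tag{5.4}$$
Let $J$ be an interval of length $1/\Lambda$. If $l=0$ and the $g_\rho$ are odd, only the $O(1)$ windows cut by the endpoints of $J$ contribute to $\int_JF$. So $\int_JF=O(1/\Omega)$.

If $l\ne0$, (5.2) gives
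$$e(ly_\rho)=\frac{(e(ly_\rho))'}{2\pi i\,l\,tq\,v(\rho)}+O(Q^{-2}).$$
Integrate by parts on each of the $O(1+|J|Q^2)$ windows meeting $J$. This gives $|\int_JF|\ll1/\Omega+|J|(Q/t+Q^{-2})$. In both cases (5.4) follows.

### Step 3. The small terms cancel

We show that
$$\mathbb E\Big|\sum_{Q\in\mathcal Q}\sum_{q\sim Q}T_\rho\,\mathbf 1[L|\xi_\rho|>U]\Big|^2\le\frac CU+o(1).\tag{5.5}$$
Expand $T_\rho$ in $r$, and separate the two terms of $e(ry_\rho)-1$. The weights $r^{-2}$ are summable. By Minkowski's inequality it therefore suffices to prove the same bound, uniformly in $l$, for a sum $\sum_{Q\in\mathcal Q}F_Q$ of packets with a common $l$ and with odd $g_\rho$ satisfying
$$|g_\rho(\xi)|\le\frac{\mathbf 1[U/L<|\xi|\le4K]}{L|\xi|}.$$
The functions $g_\rho$ that arise have variation at most $4/U$, by the monotonicity of $c_{r,q}$.

Expand the square. There are three kinds of terms.

- The terms $\rho=\rho'$ contribute at most $\sum_\rho2/(q^2LU)\le C/U$.
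- There are $O(L^{3/2})$ pairs of blocks within a factor $e^{\sqrt L}$ of each other. For each pair, Lemma 3.1 and a dyadic decomposition of $|\xi|$ bound the terms $\rho\ne\rho'$ by $O(L^{-2}\log^2L)$.
- For every other pair, the frequencies differ by a factor greater than $e^{\sqrt L}$. Then (5.3) and (5.4) give $|\mathbb E[F_Q\overline{F_{Q'}}]|\ll e^{-\sqrt L/2}$.

Adding these contributions proves (5.5).

### Step 4. The resonant terms

Call $\rho$ *resonant* if its block lies in $\mathcal Q$ and $L|\xi_\rho|\le U$. For such $\rho$, large $t$ and $0<|r|\le L^{1/3}$, we have $c_{r,q}(\xi_\rho)=1$ and $A(rq)/L^j=u_\rho^j+O(L^{-1}\log L)$. Hence
$$T_\rho=-\frac{u_\rho^j\big(B(x_\rho+y_\rho)-B(x_\rho)\big)+O(L^{-1/3})}{L\xi_\rho}.$$
By (3.1) the errors total $o_{\mathbb P}(1)$.

Fix $\mathbf a\in\mathbb R^d$, put $\mathbf x_\rho=q\mathbf z(\rho)$, and define
$$\Theta(u,\mathbf x,y)=-u^j\sum_ia_i\big(B(x_i+y)-B(x_i)\big),\qquad Z^U=\sum_{\rho\text{ resonant}}\frac{\Theta(u_\rho,\mathbf x_\rho,y_\rho)}{L\xi_\rho}.$$
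The sum $Z^U$ does not depend on $K$. Apply (5.1) and (5.5) to each $z_i$, and let $K\to\infty$ after $t\to\infty$. For every $\delta>0$ this gives
$$\lim_{U\to\infty}\limsup_{t\to\infty}\mathbb P\Big(\max_{|N-tv|\le L^3}\Big|\frac{\sum_ia_iS_N\varphi(z_i)}{L^{j+1}}-Z^U\Big|>\delta\Big)=0.\tag{5.6}$$

### Step 5. The Poisson limit

To each resonant $\rho$ attach the point
$$\Pi_\rho=(u_\rho,L\xi_\rho,\mathbf x_\rho,y_\rho)\in[0,1]\times[-U,U]\times\mathbb T^d\times\mathbb T.$$
On this space let $\Xi_\alpha=\frac6{\pi^2}\,du\,ds\,d\nu_{\alpha,\mathbf z(\alpha)}\,dy$. Let $\mathcal N$ be the number of resonant fractions. By Lemma 3.1, its $r$-th factorial moment is at most $(CU)^r$. In particular, every moment of $\mathcal N$ is bounded in $t$.

We claim that, for continuous $G_1,\dots,G_r$ and bounded measurable $\psi(\alpha)$,
$$\mathbb E\Big[\psi\sum_{\rho_1,\dots,\rho_r\text{ distinct}}\ \prod_iG_i(\Pi_{\rho_i})\Big]\to\mathbb E\Big[\psi\prod_i\int G_i\,d\Xi_\alpha\Big],\tag{5.7}$$
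where the sum runs over resonant fractions. By uniform approximation, we may assume that
$$G_i=f_i(u)\,g_i(s)\,e(\mathbf m_i\cdot\mathbf x+l_iy),\qquad f_i,g_i\in C^1.$$

The sum $F_{i,Q}$ of $G_i(\Pi_\rho)$ over the resonant fractions of block $Q$ is a packet. Put
$$F^*_{i,Q}(\alpha)=\mathbf 1[l_i=0]\,\frac{\log2}L\,f_i\Big(\frac{\log Q}L\Big)\Big(\int_{-U}^Ug_i\Big)\,\mathfrak m_\alpha(\mathbf m_i\cdot\mathbf z(\alpha)).$$
By (2.1), $\sum_{Q\in\mathcal Q}F^*_{i,Q}\to\int G_i\,d\Xi_\alpha$ uniformly. Moreover, uniformly in $Q\in\mathcal Q$,
$$\|F^\circ_{i,Q}-F^*_{i,Q}\|_2=o(1/L).\tag{5.8}$$
For $l_i\ne0$, this is (5.4). For $l_i=0$, the term $\rho$ has integral
$$\frac{f_i(\log Q/L)+O(1/L)}{Lq^2}\,e(q\,\mathbf m_i\cdot\mathbf z(\rho))\int_{-U}^U g_i.$$
Windows cut by the partition change $F^\circ_{i,Q}$ by $O(\Lambda/Q^2)=o(1/L)$. So (5.8) follows from Lemma 3.3, applied to $\mathbf m_i\cdot\mathbf z$.

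Call $(Q_1,\dots,Q_r)$ *separated* if the $Q_i$ are distinct and the frequencies of the packets $F_i=F_{i,Q_i}$ differ pairwise by a factor greater than $e^{\sqrt L}$. There are $O(L^{r-1/2})$ other tuples. Each contributes $O(L^{-r})$ to the left side of (5.7), by Lemma 3.1, and has $\prod_iF_i^*=O(L^{-r})$. It therefore suffices to prove, for every bounded $\psi$, that
$$\sum_{\text{separated}}\Big|\mathbb E\Big[\psi\Big(\prod_iF_i-\prod_iF_i^*\Big)\Big]\Big|\to0.\tag{5.9}$$

We use induction on $r$, the case $r=0$ being trivial. We have $\sum\prod_i|F_i|\ll\mathcal N^r$ and $\sum\prod_i|F_i^*|\ll1$. So we may approximate $\psi$ in $L^2$ and assume $\psi\in C^1$. After relabelling, it is enough to treat the tuples in which $F_r$ has the largest frequency.

Let $G=\psi\prod_{i<r}F_i$. Its variation is small enough for (5.3). Replacing $F_r$ by $F_r^\circ$ therefore costs $O(L^re^{-\sqrt L/2})$ in total. By Cauchy–Schwarz and (5.8), replacing $F_r^\circ$ by $F_r^*$ costs
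$$O\Big(\|\mathcal N^{r-1}\|_2\sum_Q\|F^\circ_{r,Q}-F^*_{r,Q}\|_2\Big)=o(1).$$
Finally, $F_r^*$ is a number of size $O(1/L)$ times the fixed bounded function $\mathfrak m_\alpha(\mathbf m_r\cdot\mathbf z)$. Apply the induction hypothesis with $\psi\,\mathfrak m_\alpha(\mathbf m_r\cdot\mathbf z)$ in place of $\psi$, and sum over the $O(L)$ values of $Q_r$. This proves (5.9), and hence (5.7).

### Step 6. Conclusion

For continuous $G$, expand the product below and use (5.7). The factorial moment bound justifies passing to the limit term by term:
$$\mathbb E\Big[\psi\prod_{\rho\text{ resonant}}\big(1+G(\Pi_\rho)\big)\Big]\to\mathbb E\Big[\psi\exp\int G\,d\Xi_\alpha\Big].$$

This also holds for $G=e^{i\Theta/s}-1$. To see this, multiply $G$ by a continuous cutoff with values in $[0,1]$ that vanishes near $s=0$ and equals $1$ for $|s|\ge\delta$. The product stays bounded by $1$ and changes only with probability $O(\delta)$. The integral changes by $O(\delta)$. Therefore
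$$\mathbb E[\psi e^{iZ^U}]\to\mathbb E\Big[\psi\exp\int(e^{i\Theta/s}-1)\,d\Xi_\alpha\Big].$$

As $U\to\infty$, $\int_{-U}^U(e^{i\Theta/s}-1)\,ds\to-\pi|\Theta|$, uniformly for bounded $\Theta$. So the exponent tends to $-\gamma(\mathbf a)/(j+1)$. Together with (5.6) and the homogeneity of $\gamma$, this proves Theorem B in the basic model for constant $\mathbf a$. Integrable $\psi$ follow by approximation.

For a tame triple, (5.6) lets us replace $N_t$ by $\lfloor tv\rfloor$. Condition on $\tau$, and take for $\psi$ the conditional density of $\alpha$ times $\mathbb E[\Psi\mid\tau,\alpha]$. Integrating over $\tau$ gives the theorem for constant $\mathbf a$. Stability extends it to $\mathbf a$ taking finitely many values. The general case follows by approximating $\mathbf a$ in probability, since each normalized sum is tight and $\gamma$ is uniformly Lipschitz in $\mathbf a$. ∎

## 6. Flows

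### 6.1. The induced function

For Lipschitz $F:\mathbb T^2\to\mathbb R$, let $F^\Sigma(x)$ be the integral of $F$ along the orbit of $x\in\Sigma$ up to its first return.

**Lemma 6.1.** Away from the points $\zeta_i$,
$$F^\Sigma(x)=\int_{\mathbb T}F^\Sigma+\sum_i\Big[c_iF(\mathsf p_i)\big(\epsilon_ih+\tfrac32\ell\big)+b_i(F)\,\sigma\Big](x-\zeta_i)+g(x),$$
where $g$ is absolutely continuous on $\mathbb T$, has mean zero, and $g'\in L^{3/2}$. If $F(\mathsf p_i)=0$, then $\epsilon_ib_i(F)$ is the time integral of $F$ along the $i$-th loop.

*Proof.* By the Morse lemma, there are coordinates near $\mathsf p_i$ in which the flow is $\dot u=u/V$, $\dot w=-w/V$, with $V$ smooth and $V(0)=c_i$. Put $G=FV$ and $G_0=G-G(0)$. Consider a passage through the quadrant $[0,\delta]^2$ on the level $uw=s$; the other quadrants are the same. It contributes
$$G(0)\log\frac{\delta^2}s+H(s),\qquad H(s)=\int_{\sqrt s}^{\delta}\big(G_0(u,s/u)+G_0(s/u,u)\big)\frac{du}u.$$

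Since $G_0$ is Lipschitz and vanishes at $0$, the integrand is bounded. Also $H$ is locally Lipschitz for $s>0$, and almost everywhere
$$|H'(s)|\ll s^{-1/2}+\int_{\sqrt s}^\delta u^{-2}\,du\ll s^{-1/2}.$$
Thus $H'\in L^{3/2}$. If $G(0)=0$, dominated convergence shows that $H(0+)$ is the integral of $F$ along the two half-axes.

The level $s$ is a constant multiple of $|x-\zeta_i|$. The parts of the orbit outside the coordinate box contribute a Lipschitz function of $x$ on each side of $\zeta_i$. On one side the orbit passes the saddle once. On the side determined by $\epsilon_i$ it passes twice and follows the loop in between.

So the coefficient of $|\log|x-\zeta_i||$ is $c_iF(\mathsf p_i)(\frac32\pm\frac12\epsilon_i)$ on the right and left, respectively. This matches the $h$ and $\ell$ terms. Choose $b_i(F)$ to remove the remaining jump, recalling that $\sigma$ jumps by $1$. If $F(\mathsf p_i)=0$, that jump is $\epsilon_i$ times the loop integral. ∎

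### 6.2. Proof of Theorem A

Assume that $(\alpha,\mathbf z,1)$ is tame. For $t'\in[t,2t]$, let $N=N(t')$ be the number of complete returns to $\Sigma$ between the first visit and time $t'$. The following estimates are uniform in $t'$.

The return time $1^\Sigma$ is bounded below, so $N+1\le t^2$ with probability tending to $1$. Lemmas 6.1, 4.1(c) and 4.2 give
$$\max_{n\le t^2}|S_n1^\Sigma(x_0)-n/v|=O_{\mathbb P}(L^2\log L).$$
Hence
$$N=t'v+o_{\mathbb P}(L^3).\tag{6.1}$$

Let $F=f-\bar f$, so that $\int F^\Sigma=0$. The difference $I(t')-S_NF^\Sigma(x_0)$ consists of a fixed initial piece and an incomplete return. The latter is at most $|F|^\Sigma(x_0+N\alpha)$. This is almost surely $O(L)$ by Lemmas 6.1 and 3.2(b), and it is $O(1)$ if $\mathbf a=0$. Using Lemmas 6.1, 4.1(c) and 4.2 again,
$$I(t')=\sum_ia_iS_Nh(z_i)+o_{\mathbb P}(L^2),\tag{6.2}$$
$$I(t')=\sum_ib_iS_N\sigma(z_i)+o_{\mathbb P}(L)\quad\text{if }\mathbf a=0.\tag{6.3}$$
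Parts (a) and (b) now follow from Theorem B.

For (c), let $Z(t)$ be the normalized integral and $Z_\infty$ the claimed limit. Let $\vartheta$ be uniform on $[1,2]$ and independent of the data. The triple $(\alpha,\mathbf z,\vartheta v)$ is tame, because $\vartheta v$ has a density given the data and can be adjoined to $\tau$. By (6.1)–(6.3) and Theorem B, $Z(\vartheta t)\to Z_\infty$ in law.

By (5.6), applied to each $z_i$, the variable $Z(\vartheta t)$ is approximated in probability by $Z^U$. In $Z^U$, the variable $\vartheta$ enters only through the phases $y_\rho=\vartheta\,tv\xi_\rho/q$.

Fix $U$ and a bounded Lipschitz $g$. Form $\widetilde Z^U$ from an independent copy of the data, with the same $\vartheta$. Lemma 3.1 and absolute continuity give two facts about the resonant fractions of the two copies together:

- their number and the sum of $1/(L|\xi_\rho|)$ are tight;
- with probability tending to $1$, no two of their denominators are within a factor $e^{\sqrt L}$, and all $|\xi_\rho|$ lie in $[L^{-2},1]$.

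So the numbers $|tv\xi_\rho/q|$ tend to infinity, and their mutual ratios tend to $0$ or $\infty$. By Weyl's criterion, the phases become independent and uniform as functions of $\vartheta$. The Lipschitz constants of $Z^U$ and $\widetilde Z^U$ in the phases are tight. Hence the covariance in $\vartheta$ of $g(Z^U)$ and $g(\widetilde Z^U)$ tends to zero in probability.

The expectation of this covariance is the variance of $\mathbb E[g(Z^U)\mid\vartheta]$. Letting $t\to\infty$ and then $U\to\infty$, we obtain
$$\int_1^2\big|\mathbb Eg(Z(st))-\mathbb Eg(Z_\infty)\big|\,ds\to0.$$
Apply this to a countable convergence-determining family of functions $g$. A bounded nonnegative function whose Cesàro means tend to zero tends to zero along a set of density one. Applied to a weighted sum of these errors, this proves (c). ∎

### 6.3. Proof of Proposition 2.1

(i) Fix a parameter $s_0$ at which the hypotheses hold. For $s$ near $s_0$, the saddles move smoothly. Near each island $\lambda_s$ is exact, and the loop is part of the level set through the saddle. The Morse lemma with parameters and the implicit function theorem show that the loop persists, with a parametrization smooth in $s$. By compactness, the same $\Sigma$ remains a section. Stokes' theorem shows that the areas of the islands are smooth in $s$. Thus $v$ and $\alpha$ are smooth.

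Since $\lambda_s$ vanishes along orbits, $z_i(s)$ is the integral of $\lambda_s/\int_\Sigma\lambda_s$ along some path from $\mathsf p_i(s)$ to $\mathsf p(s)$. There are countably many homotopy classes of paths. So the neighbourhood splits into countably many measurable pieces, on each of which $\mathbf z$ has a lift that is Hölder with exponent greater than $1/2$.

Use $\alpha$ as the first local coordinate. Countably many such neighbourhoods cover almost all parameters. Let $\tau$ record the neighbourhood, the piece and the remaining coordinates. Given $\tau$, the variable $\alpha$ has a density. Hölder functions and positive Lipschitz functions bounded below extend from subsets to $[0,1]$ with the same properties. This proves tameness.

(ii) Given the flow, $z$ has a density. So $(\alpha,z)$ has a joint density, and we may take $\tau=z$. Also $z\notin\mathbb Q+\alpha\mathbb Q$ almost surely, and (2.2) applies. ∎

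## 7. Proof of Proposition 2.2

Families as in the proposition exist. Add to the form of a one-island flow small multiples of a closed form with independent cohomology class, and use Section 6.3. Then choose $f$ with $a\ne0$ at one parameter, and shrink $J$.

### (i) Rough initial points

Let $\mathcal H$ be the closure of the Lipschitz functions in $C^\theta(J)$. For $z\in\mathcal H$, start at the point of $\Sigma$ with coordinate $\zeta_1(\alpha)+z(\alpha)$. The functional $\Phi_t(z)=\mathbb E\cos(I(t)/L^2)$ is continuous on $\mathcal H$. Choose $s_1,s_2$ with
$$\mathbb Ee^{-|a|/(6\pi)}<s_1<s_2<\mathbb Ee^{-|a|/(8\pi)}.$$

Let $z$ be Lipschitz. By Fubini, for almost every constant $b$ we have $z+b\notin\mathbb Q+\alpha\mathbb Q$ almost surely. By Theorem A and (2.2), $\lim_t\Phi_t>s_2$ on a dense subset of $\mathcal H$.

Next extend $z$ to a Lipschitz function on $[0,1]$, fix a small $\delta>0$, and take the Farey fractions of a large order $Q$. At those with $q>\delta Q$, move $z(p/q)$ to the nearest point of $\frac12+\frac1q\mathbb Z$. Keep the values at the others, and interpolate linearly to obtain $\tilde z$.

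The difference $\tilde z-z$ has supremum $O(1/(\delta Q))$ and Lipschitz constant $O(Q/\delta)$. Its $C^\theta$ norm is therefore $O(Q^{2\theta-1}/\delta)$, which tends to zero as $Q\to\infty$.

Farey neighbours satisfy $|p'q-pq'|=1$. So between two neighbours with denominators above $\delta Q$, the linear function $\tilde z-\frac12$ has integer coefficients. There $\tilde z\in\frac12+\Gamma_\alpha$, and the initial point is admissible. A gap adjacent to a fraction with $q\le\delta Q$ has length at most $2/(qQ)$, so the remaining gaps have total length $O(\delta)$. Theorem A, applied conditionally on the good gaps, gives $\limsup_t\Phi_t(\tilde z)<s_1$ for small $\delta$.

Thus, for each $n$, the following three subsets of $\mathcal H$ are open and dense:
$$\bigcup_{t>n}\{\Phi_t<s_1\},\qquad\bigcup_{t>n}\{\Phi_t>s_2\},\qquad\big\{z:\mathbb P(z+k\alpha\in\mathbb Z\text{ for some }0\le k\le n)<1/n\big\}.$$
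By Baire's theorem, some $z$ lies in all of them. It gives the required curve.

### (ii) Rough speeds

Let $I_c$ be the centred integral for the flow of $c(\alpha)W_\alpha$, so that $I_c(t)=I_1(ct)/c$. Put
$$\Phi_t(c)=\mathbb E\min(1,|I_c(t)|/L^2).$$
This is continuous under convergence in measure of $c:J\to(1,2)$.

Fix a continuous $c$ and a small $\delta>0$. Let $q$ be the largest continued fraction denominator of $\alpha$ not exceeding $\delta t\min v$. Then $\|q\alpha\|\le1/(\delta t\min v)$. A union bound gives $\mathbb P(q\le\varepsilon t)=O(\varepsilon/\delta)$, so $t/q=O_{\mathbb P}(1)$. Choose a measurable $c_t$ with $|c_t-c|\le\delta$ and $c_ttv=mq$ for an integer $m$. Then $m=O_{\mathbb P}(1)$.

By (6.1) and (6.2),
$$I_1(c_tt)=aS_Nh(z)+o_{\mathbb P}(L^2),\qquad N=mq+o_{\mathbb P}(L^3).$$
Since $(\alpha,z)$ has a density, the first $O(t)$ orbit points avoid $\|x\|<t^{-2}$ with probability tending to $1$. We may therefore replace $h$ by $h^*=h\,\mathbf 1[\|x\|\ge t^{-2}]$, which has mean zero and variation $O(L)$.

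The Denjoy–Koksma inequality $\|S_qh^*\|_\infty\le\operatorname{Var}h^*$ gives $\|S_{mq}h^*\|_\infty=O(mL)$. For almost every $\alpha$, the discrepancy of $n$ consecutive orbit points is $O_\alpha(n^{-1}\log^2(n+2))$; see [KN, Chapter 2]. Koksma's inequality then bounds any sum of at most $L^3$ consecutive terms by $O_\alpha(L\log^2L)$. Hence $\Phi_t(c_t)\to0$.

By Lusin's theorem we may replace $c_t$ by a continuous function, still within $\delta$ of $c$, changing $\Phi_t$ by an arbitrarily small amount. So each set $\bigcup_{t>n}\{\Phi_t<1/n\}$ is open and dense in the Baire space $C(J,(1,2))$. Any $c$ in their intersection has the required property. ∎

## References

[A] V. I. Arnol'd, *Topological and ergodic properties of closed 1-forms with incommensurable periods*, Funct. Anal. Appl. 25 (1991).

[B] B. Borda, *Equidistribution of continued fraction convergents in $\mathrm{SL}(2,\mathbb Z_m)$ with an application to local discrepancy*, arXiv:2303.08504.

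[DF] D. Dolgopyat and B. Fayad, *Deviations of ergodic sums for toral translations II. Boxes*, Publ. Math. IHÉS 132 (2020); arXiv:1211.4323.

[DS] D. Dolgopyat and O. Sarig, *Quenched and annealed temporal limit theorems for circle rotations*, Astérisque 415 (2020).

[EM] N. Elkies and C. McMullen, *Gaps in $\sqrt n$ mod 1 and ergodic theory*, Duke Math. J. 123 (2004).

[FU] K. Frączek and C. Ulcigrai, *On the asymptotic growth of Birkhoff integrals for locally Hamiltonian flows and ergodicity of their extensions*, Comment. Math. Helv. 99 (2024).

[K] H. Kesten, *Uniform distribution mod 1*, Ann. of Math. 71 (1960); part II, Acta Arith. 7 (1962).

[KN] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[LL] M. Lorenzo-Laguno, *A limit theorem for deviation of ergodic integrals on a class of flows on the two-torus*, arXiv:2611.24587.

[R] D. Ravotti, *Quantitative mixing for locally Hamiltonian flows with saddle loops on compact surfaces*, Ann. Henri Poincaré 18 (2017).
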